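\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title[An explicit isomorphic \(\ell_1\) predual]{An explicit isomorphic \(\ell_1\) predual
not isomorphic to a complemented subspace of a \(C(K)\) space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{\(\ell_1\) predual, Schreier space, Bourgain-Delbaen construction}
\subjclass{Primary: 46B03; Secondary: 46B15}
\begin{abstract}
We give a short proof of a theorem of I. Gasparis: some isomorphic \(\ell_1\) predual embeds
isometrically into \(C(\omega^\omega)\), does not embed into \(c_0\), and has the property that each
normalized weakly null sequence has a subsequence equivalent to the \(c_0\) basis or to a subsequence
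of the Schreier basis. The norm is given by a single formula, with coefficients \(1/2\) and \(1\).
\end{abstract}
\maketitle

\section{Introduction}
Y. Benyamini and J. Lindenstrauss \cite{BL} showed that a space whose dual is isometric to \(\ell_1\)
may fail to be isomorphic to a complemented subspace of any \(C(K)\) space. Further examples appear
in \cite{A2} and \cite{AB}. Each of these spaces contains \(C(\omega^\omega)\). I. Gasparis \cite{G}
found an isomorphic \(\ell_1\) predual of a different kind. It violates the following alternative,
which comes from \cite{A1}, \cite{Be} and \cite{JZ} (see \cite[Theorem 1.1]{G}).
\begin{Thm} \label{T}
An infinite-dimensional complemented subspace of a \(C(K)\) space which has a separable dual is
isomorphic to \(c_0\) or contains an isomorphic copy of \(C(\omega^\omega)\).
\end{Thm}
In this note we prove the main result of \cite{G} by means of a simpler space.
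\begin{Thm}[Gasparis] \label{mT}
There is a Banach space \(X\) with a normalized shrinking basis \((e_n)\) such that \(X^*\) is
isomorphic to \(\ell_1\) and the following hold:
\begin{enumerate}
\item \(X\) embeds isometrically into \(C(\omega^\omega)\).
\item Each normalized weakly null sequence in \(X\) has a subsequence equivalent either to the
\(c_0\) basis or to a subsequence of the Schreier basis. The sequence \((e_n)\) has a subsequence of
the latter kind.
\end{enumerate}
\end{Thm}
A finite set \(F \subset \mathbb{N}\) is a \emph{Schreier set} if it is empty or \(|F| \leq \min F\).
The \emph{Schreier basis} \((s_n)\) (\cite{Sch}) is the unit vector basis of \(c_{00}\) under the norm
\[ \Big\| \sum_n a_n s_n \Big\|_S = \max \Big\{ \sum_{n \in F} |a_n| : \, F \text{ is a Schreier set} \Big\}. \]
As in \cite{G}, the theorem has the following consequence.
\begin{Cor} \label{C}
\(X\) does not embed into \(c_0\) and contains no copy of \(C(\omega^\omega)\). Hence no complemented
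subspace of a \(C(K)\) space is isomorphic to \(X\).
\end{Cor}
\begin{proof}
The sum of \(k\) sufficiently distant terms of \((s_n)\) has norm \(k\), so no subsequence of
\((s_n)\) is equivalent to the \(c_0\) basis. Every seminormalized weakly null sequence in \(c_0\) has
a subsequence equivalent to that basis. The last assertion of Theorem \ref{mT} thus shows that \(X\)
does not embed into \(c_0\).

The \(c_0\) basis and \((s_n)\) are unconditional, so the dichotomy in (2) extends to seminormalized
sequences. By Remark \ref{R1} below, \(C(\omega^\omega)\) contains a normalized weakly null sequence
in which any \(k\) sufficiently distant terms have a sum of norm between \(\sqrt{k}\) and
\(2\sqrt{k}\). This sequence fails the dichotomy, so \(C(\omega^\omega)\) does not embed into \(X\).
Theorem \ref{T} now gives the last statement.
\end{proof}

The only earlier proof of Theorem \ref{mT} known to us is that of \cite{G}, and our construction is
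derived from it. There, a dual form of the Bourgain-Delbaen method \cite{BD} produces a norming set
with Schreier-type supports. New functionals have the form \(\xi^* + b\, \eta^*|I + e_t^*\), where
\(\xi^*\), \(\eta^*\) are earlier functionals, \(I\) is an interval, and \(t\) is one of infinitely
many codes for the pair \((\xi^*, \eta^*)\). The \(\mathcal{L}_\infty\) property is then obtained from
four estimates on extension operators, proved by a simultaneous induction. The Schreier alternative is
obtained from Ramsey's theorem and a theorem of Gasparis, E. Odell and B. Wahl \cite{GOW}.

Our observation is that \(\eta^*\) can always be taken to be a coordinate functional. Steps of this
special form already occur in the proof of \cite[Lemma 3.3]{G}; we discard all the others. The norming
set can then be written down at once, and it is closed under restriction to initial intervals. The
induction is replaced by the inequality \(\|x\|_\infty \leq 2M + \frac12 \|x\|_\infty\) in Lemma
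\ref{L1}. Each coordinate of a norming functional takes only three values, which shortens the embedding
into \(C(\omega^\omega)\). Finally, placing the codes in the gaps of a block basis gives the Schreier
estimates directly, without Ramsey's theorem or \cite{GOW}.

Several ingredients are borrowed. Identifying finite sections with \(\ell_\infty^m\) through a
triangular system of functionals is the basic idea of \cite{BD}; see \cite{AGM} for a general account.
Special sets defined by a coding go back to B. Maurey and H. Rosenthal \cite{MR}. The proofs that the
basis is shrinking and that flat block bases have \(c_0\) subsequences are standard, and are essentially
those of \cite{G}.

Scalars are real, and \(C(\omega^\omega)\) denotes the space of continuous functions on the ordinal
interval \([1, \omega^\omega]\). Besides elementary facts about bases \cite{LT}, the proof of Theorem
\ref{mT} uses only the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS}: if the last non-empty
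derived set of a countable compact metric space is the \(\alpha\)-th one and has \(n\) points, then the
space is homeomorphic to \([1, \omega^\alpha \cdot n]\). Theorem \ref{T} is needed only for Corollary
\ref{C}.

\section{A criterion for embedding into \(C(\omega^\omega)\)}
{\bf Notation}. We write \((e_n)\) for the unit vector basis of \(c_{00}\), \((e_n^*)\) for the
coordinate functionals, and \(\|x\|_\infty = \max_n |x(n)|\). If \(f\) is a linear combination of the
\(e_n^*\), then \(\supp f = \{n : \, f(e_n) \neq 0\}\) and \(f|m = \sum_{n \leq m} f(e_n) e_n^*\). A finite
set \(F \subset \mathbb{N}\) is \emph{admissible} if it is empty or \(|F| \leq 2 \min F\).
\begin{Thm} \label{T1}
Let \(D\) be a set of finite linear combinations of the \(e_n^*\) such that:
\begin{enumerate}
\item[(a)] \(\supp f\) is admissible for every \(f \in D\).
\item[(b)] \(f|m \in D\) for every \(f \in D\) and \(m \geq 0\).
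\item[(c)] For every \(n\), the set \(V_n = \{f(e_n) : \, f \in D\}\) is finite and
\(\max_{v \in V_n} |v| = 1\).
\end{enumerate}
Then \(\|x\| = \sup_{f \in D} |f(x)|\) is a norm on \(c_{00}\). The completion \(X_D\) embeds
isometrically into \(C(\omega^\omega)\), and \((e_n)\) is a normalized, monotone, shrinking basis of
\(X_D\).
\end{Thm}
\begin{proof}
By (c), \(\|e_n\| = 1\). By (b), cutting a vector down to an initial interval does not increase
\(\|\cdot\|\). Cutting at the first non-zero coordinate shows that \(\|\cdot\|\) is a norm, and so
\((e_n)\) is a normalized monotone basis.

Regard \(D\) as a countable subset of the compact metrizable space \(\prod_n V_n\). Suppose that
\(f_k \in D\) converge to a point \(f\) of this product. The \(V_n\) are finite, so for each \(m\) we
have \(f_k|m = f|m\) for all large \(k\). Thus \(f|m \in D\) for all \(m\). By (a), \(f\) has finite
support, and hence \(f \in D\). Therefore \(D\) is compact.

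For non-zero \(f \in D\) put \(\rho(f) = 2 \min \supp f - |\supp f| \geq 0\). If \(f_k \to f \neq 0\)
and \(f_k \neq f\), then for large \(k\) the support of \(f\) is a proper initial segment of the support
of \(f_k\), so \(\rho(f_k) < \rho(f)\). By induction on \(d\), each non-zero \(f\) in the \(d\)-th
derived set \(D^{(d)}\) satisfies \(\rho(f) \geq d\). Hence \(D^{(\omega)} \subset \{0\}\), and by
\cite{MS}, \(D\) is homeomorphic to \([1, \beta]\) for some \(\beta \leq \omega^\omega\). Evaluation
embeds \(X_D\) isometrically into \(C(D)\), and extension by zero embeds \(C(D)\) isometrically into
\(C(\omega^\omega)\).

A normalized block basis of \((e_n)\) tends to zero at each point of \(D\), since these points have
finite support. By dominated convergence it is weakly null in \(C(D)\). Thus \((e_n)\) is shrinking.
\end{proof}
\begin{remark} \label{R1}
Theorem \ref{T1} applies to the set of all functionals \(\sum_{j=1}^k j^{-1/2} e_{n_j}^*\), where
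\(k \geq 0\) and \(\{n_1 < \dots < n_k\}\) is admissible. It yields a normalized weakly null sequence
\((y_n)\) in \(C(\omega^\omega)\) such that, for every admissible \(F\) with \(k\) elements,
\[ \Big\| \sum_{n \in F} y_n \Big\| = \sum_{j=1}^k j^{-1/2} \in [\sqrt{k}, 2 \sqrt{k}]. \]
This is the sequence used in Corollary \ref{C}.
\end{remark}

\section{Construction of the space \(X\)}
Fix a map \(\sigma\) from \(\mathbb{N}\) onto the collection of finite subsets of \(\mathbb{N}\) which
takes each value infinitely often. Call a set \(F = \{n_1 < \dots < n_k\}\) \emph{special} if it is
admissible and
\[ \sigma(n_j) = \{n_1, \dots, n_{j-1}\} \quad \text{for every even } j \leq k. \]
So the points in odd positions are free, while each point in an even position is a code for its
predecessors. To a special set \(F\) we attach the functional
\[ f_F = \tfrac12 e_{n_1}^* + e_{n_2}^* + \tfrac12 e_{n_3}^* + e_{n_4}^* + \cdots \qquad (k \text{ terms}). \]
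The empty set is special, with \(f_\emptyset = 0\). Let \(X\) be the completion of \(c_{00}\) under the
norm
\[ \|x\| = \max \Big\{ \|x\|_\infty, \ \sup_{F \text{ special}} |f_F(x)| \Big\}. \]
Thus \(X = X_D\), where \(D\) consists of the \(f_F\) and the \(e_n^*\). Initial segments of special
sets are special, so \(D\) satisfies (a)--(c) of Theorem \ref{T1}.

\begin{Lem} \label{L1}
\(X^*\) is isomorphic to \(\ell_1\).
\end{Lem}
\begin{proof}
For each \(n\) there is at most one special set \(F\) of even size with \(\max F = n\), since such a
set must equal \(\sigma(n) \cup \{n\}\). Put \(g_n = f_F\) if it exists, and \(g_n = e_n^*\) otherwise.
In both cases \(g_n \in D\), \(\supp g_n \subset [1,n]\) and \(g_n(e_n) = 1\). Put also \(g_0 = 0\).

Let \(x\) be supported in \([1,m]\) and set \(M = \max_{n \leq m} |g_n(x)|\). We claim that
\(\|x\| \leq 4M\). If \(F\) is special, then \(f_F|m = f_{F \cap [1,m]}\). This functional is of the form
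\(g_p\) or \(g_p + \frac12 e_q^*\) with \(p \leq m\), according as \(|F \cap [1,m]|\) is even or odd.
Hence
\begin{equation} \label{E1}
|f_F(x)| \leq M + \tfrac12 \|x\|_\infty .
\end{equation}
For each \(n \leq m\), either \(e_n^* = g_n\), or \(\sigma(n)\) is special and
\(e_n^* = g_n - f_{\sigma(n)}\). So \eqref{E1} gives
\begin{equation} \label{E2}
\|x\|_\infty \leq 2M + \tfrac12 \|x\|_\infty .
\end{equation}
Therefore \(\|x\|_\infty \leq 4M\) and \(|f_F(x)| \leq 3M\), which proves the claim.

The system \((g_n)\) is triangular with ones on the diagonal. Given scalars \(a_1, \dots, a_m\), we can
therefore find \(x\) supported in \([1,m]\) with \(g_n(x) = \operatorname{sign} a_n\) for all
\(n \leq m\). By the claim \(\|x\| \leq 4\), and so
\[ \frac14 \sum_{n=1}^m |a_n| \leq \Big\| \sum_{n=1}^m a_n g_n \Big\| \leq \sum_{n=1}^m |a_n| . \]
Triangularity also shows that \((g_n)_{n \geq 1}\) and \((e_n^*)\) have the same linear span. This span
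is dense in \(X^*\), because \((e_n)\) is shrinking.
\end{proof}

\begin{Lem} \label{L2}
Let \((u_n)\) be a normalized block basis of \((e_n)\) and let \(\delta = \inf_n \|u_n\|_\infty\).
\begin{enumerate}
\item If \(\delta = 0\), then \((u_n)\) has a subsequence equivalent to the \(c_0\) basis.
\item If \(\delta > 0\), then \((u_n)\) has a subsequence equivalent to a subsequence of \((s_n)\).
\end{enumerate}
\end{Lem}
\begin{proof}
Write \(k_n = \max \supp u_n\). We pass to a subsequence, relabelled as \((u_n)\), as follows. In case
(1) we arrange that
\begin{equation} \label{E3}
\|u_n\|_\infty \leq 1/k_r \quad \text{whenever } n > r.
\end{equation}
In case (2) we arrange that for every \(n\),
\begin{equation} \label{E4}
\text{each } A \subset [1, k_n] \text{ equals } \sigma(t) \text{ for some } t \text{ with }
k_n < t < \min \supp u_{n+1}.
\end{equation}
This is possible because there are finitely many such \(A\), and each has arbitrarily large codes.

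Let \(x = \sum_n a_n u_n\) be a non-zero finite sum and let \(f \in D\) satisfy \(f(x) \neq 0\). Let
\(r\) be the least \(n\) for which \(\supp f\) meets \(\supp u_n\), and let \(E\) be the set of the
remaining such \(n\). Since \(\supp f\) is admissible and \(\min \supp f \leq k_r\),
\begin{equation} \label{E5}
|E| \leq |\supp f| \leq 2 k_r \qquad \text{and} \qquad
|f(x)| \leq |a_r| + \Big| f \Big( \sum_{n \in E} a_n u_n \Big) \Big| .
\end{equation}

(1) The coefficients of \(f\) lie in \([0,1]\), so \eqref{E3} and \eqref{E5} give
\[ |f(x)| \leq |a_r| + 2k_r \cdot \frac{1}{k_r} \max_n |a_n| \leq 3 \max_n |a_n| . \]
Since the basis is monotone, we conclude that \(\frac12 \max_n |a_n| \leq \|x\| \leq 3 \max_n |a_n|\).

(2) Choose \(i_n\) with \(|u_n(i_n)| \geq \delta\), and put \(N = \| \sum_n a_n s_{i_n} \|_S\). We show
that
\[ \frac{\delta}{4} N \leq \|x\| \leq 3N . \]
The set \(\{i_n : \, n \in E\}\) has at most \(2k_r\) elements, all greater than \(k_r\). It is thus a
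union of two Schreier sets, and \eqref{E5} gives \(|f(x)| \leq |a_r| + \sum_{n \in E} |a_n| \leq 3N\).
This is the upper estimate.

For the lower estimate, take a Schreier set at which the norm \(N\) is attained and split it according
to the sign of \(a_n u_n(i_n)\). We obtain \(n_1 < \dots < n_l\) with \(l \leq i_{n_1}\) and
\(\sum_{j=1}^l |a_{n_j}| \geq N/2\), such that the numbers \(a_{n_j} u_{n_j}(i_{n_j})\) all have the same
sign. By \eqref{E4} we can choose \(t_1, \dots, t_l\) in turn so that
\[ k_{n_j} < t_j < \min \supp u_{n_j + 1} \qquad \text{and} \qquad
\sigma(t_j) = \{ i_{n_1}, t_1, \dots, i_{n_{j-1}}, t_{j-1}, i_{n_j} \} . \]
The set \(F = \{ i_{n_1} < t_1 < \dots < i_{n_l} < t_l \}\) has \(2l \leq 2 \min F\) elements, so it is
special. Each \(t_j\) lies in a gap between two blocks, so \(x(t_j) = 0\). Hence
\[ \|x\| \geq |f_F(x)| = \frac12 \sum_{j=1}^l |a_{n_j} u_{n_j}(i_{n_j})| \geq \frac{\delta}{4} N . \qedhere \]
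\end{proof}

\begin{proof}[Proof of Theorem \ref{mT}]
Theorem \ref{T1} shows that \((e_n)\) is a normalized shrinking basis of \(X\) and gives (1). By Lemma
\ref{L1}, \(X^*\) is isomorphic to \(\ell_1\). By the Bessaga-Pe\l czy\'nski selection principle
\cite[Proposition 1.a.12]{LT}, every normalized weakly null sequence in \(X\) has a subsequence
equivalent to a normalized block basis of \((e_n)\). Lemma \ref{L2} then gives the dichotomy in (2). For
\((e_n)\) itself we have \(\delta = 1\), so the second case of that lemma applies.
\end{proof}

\begin{remark}
The same proof gives, for each \(\epsilon > 0\), a space as in Theorem \ref{mT} whose dual is
\((1+\epsilon)\)-isomorphic to \(\ell_1\). Replace the coefficient \(1/2\) in \(f_F\) by any
\(b \in (0,1)\), and let \(D\) consist only of the \(f_F\) and the \(g_n\). Theorem \ref{T1} still applies,
since \(g_n(e_n) = 1\). Inequalities \eqref{E1} and \eqref{E2} hold with \(b\) in place of \(1/2\), so in
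Lemma \ref{L1} we get
\[ \|x\| \leq M + b \|x\|_\infty \leq \frac{1+b}{1-b} \, M . \]
In Lemma \ref{L2} the only change is that \(\delta/4\) becomes \(b \delta/2\).
\end{remark}

\end{document}
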